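\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{staa}{Standing Assumption}
\numberwithin{equation}{section}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\lami}{\mathrm{LAM}}
\newcommand{\qml}{\mathrm{QML}}
\newcommand{\cml}{\mathrm{CML}}
\newcommand{\ch}{\mathrm{CH}}

\begin{document}
\title[Cubic laminations with a fixed critical leaf]
{Cubic laminations with a fixed critical leaf\\ via the Branner--Hubbard puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

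\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin proved that the cubic invariant
laminations containing a given critical leaf with non-periodic endpoints,
other than those of Siegel capture type, are parameterized by a lamination of
minors. We give a short proof which reduces this theorem to Thurston's
quadratic one by cutting the disk along the pullbacks of the critical leaf.
The proof describes the parameter classes explicitly, and corrects their
original description in one case.
\end{abstract}

\maketitle

\section*{Introduction}

The prototype of a combinatorial model for a space of polynomials is
Thurston's model of the Mandelbrot set \cite{thu}. Each lamination invariant
under angle doubling is tagged by a finite subset of the circle, its
\emph{minor set}. The tags are the classes of one more lamination, the
quadratic minor lamination $\qml$.

Blokh, Oversteegen, Ptacek and Timorin \cite{bopt} found a cubic counterpart.
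Let $D$ be a critical leaf of the tripling map with non-periodic endpoints.
Let $\lami_D$ consist of the invariant laminations that identify these
endpoints and are not of Siegel capture type. The main theorem of \cite{bopt}
says that the minors compatible with $D$ generate a lamination $\sim_D$ whose
classes parameterize $\lami_D$. Its proof compares two invariant laminations
with intersecting minors. Thurston's length estimates are not available, so
crossing leaves are followed by means of the accordions and smart criticality
of \cite{models}. That proof also needs a cleaning procedure for geolaminations
and a cubic central strip lemma.

The proof below uses none of these tools and never follows crossing leaves of
two laminations. Choose a point $t$ of the circle to play the role of the second
critical value, and pull $D$ back accordingly. The pullbacks of level $n$ depend
only on which of the pieces cut out by the earlier pullbacks contains $t$. Hence
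the pieces containing the various points $t$ are equal or disjoint, by a trivial
induction. The nested pieces around $t$ shrink to a set $V_t$. If $V_t$ returns
to itself with degree two, we insert in it a copy of $\qml$. Otherwise we only
identify the endpoints of its edges. The result is $\sim_D$. The one substantial
result that we quote is Thurston's quadratic theorem, stated as
Theorem~\ref{t:thurston}.

Several ingredients are borrowed. The pieces are the circle version of the
puzzle of Branner and Hubbard \cite{bh}, who found copies of the Mandelbrot set
in slices of cubic polynomials with an escaping critical point. The chords
bounding the parameter pieces form Calegari's \emph{tautological lamination}
\cite{cal1,cal2}. He also defines a completion of it as a conjectural model for
cut points in such slices. A description of cubic parameter laminations as a
non-renormalizable part filled with copies of $\qml$ is proposed, as a program,
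in \cite{bot}. Lemma~\ref{l:wander} adapts an argument of Kiwi \cite{kiw}.
Semiconjugacies like the one in Lemma~\ref{l:periodic} are studied for
polynomials in \cite{lp,pz}, and Proposition~\ref{p:exist} is a form of tuning.
The contribution of this paper is to show that these constructions give all of
$\lami_D$ and all the minors, and so to obtain the theorem of \cite{bopt}.

The paper is organized as follows. Section~\ref{s:prelim} contains definitions
and a gluing lemma, which is used in both the dynamical and the parameter disk.
The results are stated in Section~\ref{s:results}. Section~\ref{s:pull} studies
the pullbacks of $D$. In Section~\ref{s:param} we attach a lamination to each
$t$ and show that all of $\lami_D$ arises in this way. Section~\ref{s:minors}
locates the minors and completes the proofs. It ends with an example showing
that the definition of minor sets in \cite{bopt} has to be amended. References
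to \cite{bopt} are to its arXiv version of January 2015.

\section{Preliminaries}\label{s:prelim}

\subsection{Laminations and their gaps}

We view $\uc=\mathbb R/\mathbb Z$ as the boundary of the closed unit disk, and
set $\si_r(x)=rx$ and $\si=\si_3$. Arcs $(x,y)$, $[x,y]$ are positively
oriented. The image of a chord $\ol{xy}$ is the chord joining the images of $x$
and $y$. Two distinct chords \emph{cross} if they meet in the open disk. For a
closed set $X\subset\uc$, we write $\ch(X)$ for its convex hull. The components
of $\uc\setminus X$ are the \emph{holes} of $X$, and the chord joining the ends
of a hole is an \emph{edge} of $X$.

\begin{dfn}
A \emph{lamination} on a closed set $X\subset\uc$ is a closed equivalence
relation on $X$ whose classes are finite and have pairwise disjoint convex
hulls. By default $X=\uc$. A lamination is \emph{$\si_r$-invariant} if
\begin{enumerate}
\item[(D1)] the image of each class is a class;
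\item[(D2)] consecutive points of a class are mapped to consecutive points of
its image, in the positive order.
\end{enumerate}
\end{dfn}

Remove from the disk the convex hulls of all classes. The closure of a remaining
component is a \emph{gap}; thus finite polygons are called classes here, and not
gaps. We identify a gap with its set of vertices and use the standard vocabulary
of \cite{thu,bl}. Gaps of an invariant lamination are mapped onto gaps. A
periodic gap is \emph{Siegel} if its return map is semiconjugate to an
irrational rotation. If a gap has period $n$ and a return map of degree two,
then its vertices fixed by $\si_r^n$ are either the endpoints of an edge or a
one-point class. They form the \emph{refixed edge} of the gap.

\subsection{The quadratic case}

Let $\approx$ be a $\si_2$-invariant lamination. The center of the disk lies
either in the convex hull of a class or in a periodic gap of degree two. We call
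this class or gap \emph{central}. The \emph{minor set} $m_\approx$ is the image
of the central class, or the image of the endpoints of the refixed edge of the
central gap.

\begin{thm}[Thurston {\cite[II.5, II.6 and the appendix]{thu}}; see also
\cite{kel,quot}]\label{t:thurston}\hfill
\begin{enumerate}
\item The sets $m_\approx$ are the classes of a lamination $\qml$, and
$m_\approx$ determines $\approx$.
\item Let $\mu$ be a non-degenerate chord. Suppose that the chords
$\si_2^j(\mu)$, $j\ge0$, do not cross one another, and that each lies in a
closed hole of the four preimages of the endpoints of $\mu$. Then the endpoints
of $\mu$ are $\qml$-equivalent.
\item If a periodic class of $\approx$ has at least three points, then its
return map permutes its edges transitively.
\end{enumerate}
\end{thm}

Thurston's form of (2) also asks that no image of $\mu$ be shorter than $\mu$.
This is automatic: no image is longer than $\frac12-\frac12|\mu|$, and a chord
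of length $\lambda$ has an image of length $\min(2\lambda,1-2\lambda)$.

\subsection{Laminations containing the critical leaf}

\begin{staa}
The chord $D=\ol{ab}$ is fixed, $b=a+\frac13$, and neither $a$ nor $b$ is
periodic under $\si$. We set $d=\si(a)=\si(b)$.
\end{staa}

Gluing $a$ to $b$ turns $\uc$ into a figure eight with loops $T_0$, made of
$[a,b]$, and $T$, made of $[b,a]$. A subset of a loop is also regarded as a
subset of $\uc$ that contains both or neither of $a$, $b$. The map
$\si:T_0\to\uc$ is a homeomorphism; let $g_0$ be its inverse. The map
$\si:T\to\uc$ is a double covering. Its deck transformation $x\mapsto x^*$ is
the half-turn of $T$. The \emph{trace} of a subset of $\uc$ is its intersection
with $[b,a]$, viewed in $T$.

\begin{lem}\label{l:sym}
Let $\sim$ be a lamination with $a\sim b$ that satisfies {\rm(D1)} for $\si$.
Then $g_0$ preserves $\sim$. Moreover, {\rm(D2)} holds if and only if the
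half-turn permutes the traces of classes.
\end{lem}

\begin{proof}
Let $Y$ be a class, and let $R$ consist of its $|Y|$ preimages in $[a,b)$. A
class that meets $(a,b)$ and does not contain $a$ lies in $(a,b)$. By (D1),
therefore, $R$ is a class if $d\notin Y$, and $R$ lies in the class of $a$ if
$d\in Y$. This proves the first claim. We show that both conditions in the
second claim are equivalent to the following one:
\begin{itemize}
\item[$(\dagger)$] for every $Y$, the $2|Y|$ preimages of $Y$ in $T$ form either
one trace or two traces interchanged by the half-turn.
\end{itemize}

Clearly $(\dagger)$ implies that the traces are permuted. Conversely, suppose
that they are permuted. If $d\notin Y$, each trace over $Y$ is mapped onto $Y$.
If $d\in Y$, each contains one of the two preimages of $d$ in $T$. In either
case $(\dagger)$ follows.

Under (D2), a class over $Y$ covers all points of $Y$ equally often. So does its
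trace, which is obtained by deleting $R$ or nothing. This gives $(\dagger)$.
Conversely, two unlinked traces of $|Y|$ points each must consist of consecutive
preimages. So under $(\dagger)$ each trace runs through $Y$ once or twice in the
positive order, and inserting $R$ adds one more turn.
\end{proof}

The same argument without $R$ shows that (D2) follows from (D1) for $\si_2$.

Let $\sim$ be $\si$-invariant with $a\sim b$. By Lemma~\ref{l:sym}, its traces
form a symmetric lamination on $T$. Looking at the center of the disk bounded by
$T$, we see that exactly one class or gap of $\sim$ has a non-empty trace
invariant under the half-turn. We call it \emph{central}. In \cite{bopt} it is
called the first critical set.

Given $t\in\uc$, let $c,c^*$ be its preimages in $T$. Let $g_1$ and $g_2$ be the
inverses of $\si$ on the halves $(c,c^*]$ and $(c^*,c]$ of $T$. Say that $t$
\emph{fits} $\sim$ if $g_0$, $g_1$ and $g_2$ all preserve $\sim$.

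\begin{lem}\label{l:fit}
Some point fits $\sim$. If $\sim$ has a central class $Z$, then every
$t\in\si(Z)$ fits $\sim$.
\end{lem}

\begin{proof}
By $(\dagger)$, it is enough that each non-central trace lie in one of the two
halves. This is clear if $c,c^*\in Z$. If there is no central class, each trace
spans an arc shorter than half of $T$. Since $\sim$ is closed, there is a
longest such arc; let $c$ be its terminal point. The traces through $c$ and
$c^*$ then lie in $(c^*,c]$ and $(c,c^*]$. Any other trace meeting both halves
would enclose one of these two and span a longer arc.
\end{proof}

\subsection{Puzzles}

A \emph{puzzle} is a family of pairwise disjoint non-degenerate chords, called
\emph{cuts}. Given $x\in\uc$, write each cut as $\ol{pq}$ with $x\in[p,q)$, and
call $[p,q]$ the \emph{side of $x$}. The \emph{fiber} $K(x)$ is the intersection
of the sides of $x$ over all cuts.

\begin{lem}\label{l:fibers}\hfill
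\begin{enumerate}
\item Distinct fibers lie on opposite sides of some cut.
\item Let $y\in K(x)$. If $y$ is not an endpoint of a cut, it has the same sides
as $x$. If $y$ is an endpoint of a cut, this cut is an edge of $K(x)$, and one
of its endpoints has the same sides as $x$. So each point lies in at most two
fibers.
\item A chord that crosses no cut has both endpoints in one fiber.
\item Every edge of a fiber is a cut or a limit of cuts.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from the definition. For (2), note that both endpoints of a
cut lie in the interior of the same side of any other cut. For (3), let the
chord be $\ol{xy}$. If $x$ is not an endpoint of a cut, then $y\in K(x)$.
Otherwise write that cut as $\ol{pq}$ with $y\in[p,q]$; then $x,y\in K(p)$. For
(4), a hole of $K(x)$ is a union of open arcs complementary to sides of $x$. Any
two such arcs are nested or disjoint, so every compact subarc of the hole lies
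in one of them.
\end{proof}

A \emph{filling} of a closed set $K$ is a lamination on $K$ that identifies the
endpoints of every edge of $K$. Its classes are called \emph{blocks}. The
\emph{chains} of $K$ are the classes of the equivalence relation generated by
the edges of $K$. A finite set is a single chain. If all chains of an infinite
set $K$ are finite, they span pairwise disjoint arcs. They then form a filling,
and they still do so after two of them are united.

\begin{lem}[Gluing]\label{l:glue}
Choose a filling of each fiber of a puzzle, and let $\sim$ be the equivalence
relation generated by all the blocks. If its classes are finite, then $\sim$ is
a lamination, and it restricts to the chosen filling on each fiber.
\end{lem}

\begin{proof}
Extend the filling of a fiber $K$ to an equivalence relation $\sim_K$ on $\uc$
by adding each hole to the block of its ends. This relation is closed, since
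every point is equivalent to the points of $K$ nearest to it. Every other fiber
lies in a closed hole of $K$, so $x\sim y$ implies $x\sim_K y$. This proves the
claim about restrictions.

If two classes were linked, a chord of a block of one would cross a chord of a
block of the other. By Lemma~\ref{l:fibers}(1) these blocks would lie in the
same fiber, which is impossible.

Let $x_n\sim y_n$, $x_n\to x$ and $y_n\to y$. If $\ol{xy}$ crosses a cut, then
so does $\ol{x_ny_n}$ for large $n$. Hence $x_n,y_n$ lie in the finite class of
that cut, and $x\sim y$. Otherwise $x,y$ lie in one fiber $K$. Then $x\sim_K y$
because $\sim_K$ is closed, so again $x\sim y$.
\end{proof}

\section{Main Results}\label{s:results}

We recall the definitions of \cite{bopt}. A \emph{generalized critical
quadrilateral} is a critical chord, a triangle with critical edges, or a
quadrilateral with critical diagonals. Here a chord is \emph{critical} if its
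endpoints are distinct and have the same $\si$-image.

\begin{dfn}\label{d:admis}
Let $Q\ne D$ be a generalized critical quadrilateral. The pair $(Q,D)$ is
\emph{admissible} if
\begin{enumerate}
\item any two of $Q$, $D$ and their forward images meet at most in a common edge
or vertex;
\item if $Q$ has a periodic vertex and $\si(Q)$ is non-degenerate, then $Q$ has
a periodic edge.
\end{enumerate}
The chord or point $\si(Q)$ is then a \emph{minor}. The family of all minors is
denoted by $\cml_D$, and the equivalence relation generated by it by $\sim_D$.
\end{dfn}

A $\si$-invariant lamination with $a\sim b$ is of \emph{Siegel capture type} if
its central set is a non-periodic gap that is eventually mapped onto a periodic
Siegel gap with edge $D$. All other $\si$-invariant laminations with $a\sim b$
form the set $\lami_D$. We shall see in Proposition~\ref{p:unique} that their
central sets are classes or periodic gaps.

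\begin{dfn}[Minor sets]\label{d:minset}
Let ${\sim}\in\lami_D$. If $\sim$ has a central class $Z$, set $m_\sim=\si(Z)$.
Otherwise let $M$ be the refixed edge of the central gap, and let $G$ be the
class containing its endpoints. Erase from the boundary of $\ch(G)$ all open
edges that are forward images of $M$ and differ from $M$. The vertices in the
component of $M$ form the \emph{major set}, and $m_\sim$ is the image of the
major set.
\end{dfn}

Definitions 2.4 and 5.3 of \cite{bopt} take for the major set the class $G$, or
else the edge $M$ or an identity return triangle containing it.
Definition~\ref{d:minset} gives $G$ if $G$ has the same period as the gap, and
gives $M$ if the edges of $G$ are permuted transitively. Example~\ref{e:hex}
shows that an intermediate case occurs, in which Theorem D fails with either of
the original choices. Theorems B and C are not affected.

An invariant geolamination $\lam$ is a closed invariant family of non-crossing
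chords, called leaves (see \cite{bopt}). It is \emph{proper} if its leaves
generate an invariant lamination $\sim_\lam$. Suppose that $\lam$ is proper and
$D\in\lam$. A pair $(Q,D)$ with $Q\ne D$ is \emph{privileged} for $\lam$ in two
cases. In the first, $Q$ lies in a leaf or a finite gap of $\lam$. In the
second, $\lam$ has a Fatou gap of degree two and period $n$, and $Q$ is spanned
by an edge or vertex of this gap fixed by $\si^n$ and by its sibling in the gap.

The theorems are lettered as in \cite{bopt}, whose main result is Theorem C.

\begin{thmB}
If $(Q,D)$ is privileged for $\lam$, then ${\sim_\lam}\in\lami_D$ and
$\si(Q)\subset\ch(m_{\sim_\lam})$. If $(Q_1,D)$ and $(Q_2,D)$ are privileged for
$\lam_1$ and $\lam_2$, and $\si(Q_1)$ meets $\si(Q_2)$, then
${\sim_{\lam_1}}={\sim_{\lam_2}}$.
\end{thmB}

\begin{thmC}
The relation $\sim_D$ is a lamination. Its classes are in one-to-one
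correspondence with the laminations in $\lami_D$.
\end{thmC}

\begin{thmD}
The class corresponding to ${\sim}\in\lami_D$ is the minor set $m_\sim$.
\end{thmD}

By Theorem B, this correspondence is the one defined in \cite{bopt} through
privileged pairs. Theorem A of \cite{bopt} attaches an auxiliary geolamination
to each admissible pair. It is a step of the original proof, which we neither
use nor reprove.

\section{Pullbacks of the Critical Leaf}\label{s:pull}

Set $E_n=\si^{-n}\{a,b\}$ and $E=\bigcup_{n\ge0}E_n$. Since $a$ and $b$ are not
periodic, the sets $E_n$ are pairwise disjoint, and
\begin{equation}\label{e:E}
E\text{ contains neither $d$ nor any periodic point.}
\end{equation}

Fix $t\in\uc$ and the corresponding maps $g_0,g_1,g_2$. Declare $D$ to be the
cut of level $0$. The cuts of level $n+1$ are the chords $g_i(\ell)$, where
$\ell$ has level $n$. Their endpoints lie in $E_{n+1}$. The maps $g_i$ are
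injective, preserve the circular order and have unlinked images. By induction,
all cuts are pairwise disjoint, and so they form a puzzle $\La_t$.

Call the side $[p,q]$ of $t$ the \emph{inner} side of the cut $\ell=\ol{pq}$,
and call $[q,p]$ its \emph{outer} side. The maps $g_1,g_2$ are continuous on the
outer side. Hence
\begin{equation}\label{e:lift}
\parbox{0.8\textwidth}{the cuts $g_1(\ell)$ and $g_2(\ell)$ subtend the two arcs
of $T$ that are mapped onto the outer side of $\ell$.}
\end{equation}
Let $V=V_t$ be the fiber $K(t)$, and let $C=C_t$ be its full preimage in $T$.

\begin{lem}\label{l:lift}
If $y$ has the same sides as $t$, then the fibers of the three preimages of $y$
are $g_0(V)$, $C$ and $C$. Otherwise they are $g_0(K(y))$, $g_1(K(y))$ and
$g_2(K(y))$.
\end{lem}

\begin{proof}
Let $\si(x)=y$. If $x\in[a,b)$, then only $D$ and the cuts $g_0(\ell)$ affect
$K(x)$, and $K(x)=g_0(K(y))$. If $x\in[b,a)$, then only $D$ and the cuts
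$g_1(\ell)$, $g_2(\ell)$ affect it. Use \eqref{e:lift} to intersect the sides of
$x$ for the last two cuts. If the side of $y$ for $\ell$ is the inner one, we
get its full preimage in $T$. If it is the outer one, we get its $g_i$-image,
where $i$ is the index of the half of $T$ containing $x$. Now intersect over all
$\ell$.
\end{proof}

We record three consequences.
\begin{enumerate}
\item[(F1)] Fibers are mapped onto fibers. If $\si(x)$ lies in a fiber $K'$,
then $x$ lies in a fiber mapped onto $K'$.
\item[(F2)] On each fiber $K$, the map $\si$ extends to a continuous monotone
circle map, of degree two if $K=C$ and of degree one otherwise. The extension
maps holes homeomorphically onto holes of $\si(K)$, except that it collapses one
hole with edge $D$ if $a,b\in K$.
\item[(F3)] Chains of $K$ are mapped onto chains of $\si(K)$. If $K\ne C$, then
distinct chains have distinct images.
\end{enumerate}

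\begin{lem}\label{l:wander}
Every infinite fiber is eventually periodic.
\end{lem}

\begin{proof}
Suppose that the infinite fibers $K_n=\si^n(K_0)$ are pairwise distinct. We may
assume that none contains $t$ or $d$. Then each $K_n$ is of the form
$g_i(K_{n+1})$. Choose a set $A_0\subset K_0$ of eight points and put
$A_n=\si^n(A_0)$. The holes of $A_n$ correspond to those of $A_{n+1}$, and the
length of a hole is tripled unless the new hole contains $t$ or $d$.

Call a hole \emph{short} if it is shorter than every hole of $A_0$, and let
$s(n)$ count the short holes of $A_n$. Then $s(0)=0$ and $s(n+1)\le s(n)+2$.
Whenever $s$ increases, a short hole contains $t$ or $d$. The polygons
$\ch(A_n)$ have disjoint interiors, so their areas tend to zero. Hence
eventually at most two holes are not short, that is, $s(n)\ge6$.

Consider the first three times at which $s$ exceeds all its earlier values. At
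these times $s\le6$. At two of them, the polygons have short holes containing
the same point. These polygons lie on opposite sides of a cut, so one lies in
the closure of the short hole of the other. It then has seven short holes, a
contradiction.
\end{proof}

\begin{lem}\label{l:periodic}
Let $K$ be an infinite fiber of period $k$. There is a continuous monotone
surjection $\psi:K\to\uc$ of degree one with $\psi\circ\si^k=\rho\circ\psi$.
Here $\rho=\si_2$ if the cycle of $K$ contains $C$, and $\rho$ is an irrational
rotation otherwise. The point preimages of $\psi$ are the chains of $K$, and
they are finite. If $\rho$ is a rotation, every edge of $K$ is eventually mapped
onto $D$.
\end{lem}

\begin{proof}
Extend $\si^k|_K$ to a monotone circle map $F$ by (F2). Suppose that a lift to
$\mathbb R$ of an iterate of $F$ maps a compact interval $I$ into itself. We
claim that it fixes all points of $I$ lying over $K$, so that there are only
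finitely many of them. Indeed, the orbit of such a point is monotone and
converges to a fixed point $p$ over $K$. Since $\si$ is expanding, the orbit
lands on $p$. If it did not start at $p$, an interval with ends over $K$, one of
them $p$, would be collapsed. By (F2), an image of the periodic point $p$ would
then be $a$ or $b$, contrary to \eqref{e:E}.

If $F$ has degree one, it has no periodic points, since otherwise the claim with
$I$ of length one would make $K$ finite. Poincar\'e's construction then gives a
monotone semiconjugacy $\psi$ of $F$ to an irrational rotation. The closed
invariant set $\psi(K)$ is the whole circle, so $\psi$ is constant on holes. If
$F$ has degree two, lift it to $\mathbb R$ and put $\psi=\lim2^{-n}F^n$. This is
a monotone semiconjugacy to $\si_2$. It is constant on each hole, because the
images of a hole are holes or points. Hence again $\psi(K)=\uc$.

Let $X=K\cap\psi^{-1}(\alpha)$. If $\alpha$ is periodic, then $X$ is finite by
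the claim. As $\si$ is finite-to-one, the same holds if $\alpha$ is preperiodic.
If $\alpha$ has an infinite orbit, the sets $\si^{kn}(X)$ lie in pairwise
disjoint arcs, so their diameters tend to zero. But $\si^k$ multiplies small
diameters by $3^k$. Hence $\si^{kn}(X)$ is eventually a point, $X$ is finite,
and by (F2) each edge of $K$ with ends in $X$ is eventually mapped onto $D$. In
all cases $X$ is a finite set of consecutive points of $K$ and a union of
chains, so it is one chain.
\end{proof}

\begin{cor}\label{c:rigid}
Let $K$ be a fiber whose forward orbit does not contain $C$. Then the chains of
$K$ are finite. If $x,y$ lie in different chains of $K$, then some image of
$\ol{xy}$ crosses infinitely many other images of $\ol{xy}$.
\end{cor}

\begin{proof}
A finite fiber is one chain. So by (F3) and Lemma~\ref{l:wander} we may assume
that $K$ is infinite and periodic. Apply Lemma~\ref{l:periodic}. The
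non-degenerate chord $\psi(\ol{xy})$ crosses its images under all small non-zero
rotations, and infinitely many iterates of $\rho$ are such rotations.
\end{proof}

If $C$ is not periodic, Corollary~\ref{c:rigid} applies to $V=\si(C)$. The
preimage in $C$ of a chain of $V$ is then one finite chain, or two interchanged
by the half-turn.

If $C$ has period $k$, it is infinite, since $\si$ is not injective on it. Let
$\psi_C$ be the map from Lemma~\ref{l:periodic}, and put
$\psi_V=\psi_C\circ\si^{k-1}$ on $V$. For $x\in C$ we have
\begin{equation}\label{e:psi}
\psi_V(\si(x))=\si_2(\psi_C(x)),\qquad \psi_C(x^*)=\psi_C(x)+\tfrac12 .
\end{equation}
The second equality holds because a lift of $F$ increases by $1$ from $x$ to
$x^*$. A chain of $C$ or $V$ over a periodic point of $\si_2$ is finite and is
mapped onto itself by an iterate of $\si$. So it consists of periodic points.

\section{The Lamination of a Parameter}\label{s:param}

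\subsection{The parameter puzzle}

Remove from the disk the cuts of $\La_t$ of levels less than $n$. Let $P_n(t)$
be the remaining component that contains the points of $\uc$ just after $t$.

\begin{lem}\label{l:parpuzzle}
There is a puzzle $\La$ whose cuts of levels less than $n$ divide the disk into
the pieces $P_n(t)$. Its cuts of level $n$ in $P_n(t)$ are those of $\La_t$, and
its fiber at $t$ is $V_t$. If $s$ and $t$ have the same sides for $\La$, or
equivalently for $\La_t$, then $\La_s=\La_t$ and $V_s=V_t$.
\end{lem}

\begin{proof}
By \eqref{e:lift}, the pullbacks of a cut depend on $t$ only through the side of
$t$. So if $P_n(t)$ contains the points just after $s$, then by induction
$\La_s$ and $\La_t$ agree up to level $n$, and $P_n(s)=P_n(t)$. We may therefore
insert in each piece $P_n(t)$ the cuts of $\La_t$ of level $n$ that lie in it,
and the result does not depend on the choice of $t$. These cuts divide the
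pieces $P_n$ into the pieces $P_{n+1}$. In both puzzles the fiber of $t$ is
$\uc\cap\bigcap_n\ol{P_n(t)}$.
\end{proof}

Define the \emph{parameter filling} of $V_t$ as follows. If $C_t$ is periodic,
it is the pullback of $\qml$ under $\psi_V$. Otherwise it consists of the chains
of $V_t$. This filling depends only on the set $V_t$. Indeed, if $V_s=V_t$ while
$s$ and $t$ have different sides, then this set is the pair of endpoints of a
cut and has only one filling.

Let $B_t$ be the parameter block of $V_t$ that contains $t$. By
Lemma~\ref{l:fibers}(2), every parameter block of $V_t$ contains a point $s$
with the same sides as $t$. So every parameter block is of the form $B_s$.

If $C_t$ is periodic, let $\approx_t$ be the quadratic lamination whose minor
set contains $\psi_V(t)$. Call $t$ \emph{hyperbolic} if $C_t$ is periodic and
$\approx_t$ has a central gap. In this case $B_t$ consists of periodic points,
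so by \eqref{e:E} all of them have the same sides as $t$.

\subsection{Existence}

Fill the fiber $C$ of $\La_t$ as follows. If $C$ is periodic, pull back
$\approx_t$ under $\psi_C$. Otherwise take the chains of $C$, and unite those
that are mapped onto $B_t$. Fill the other fibers by the following rule:
\begin{equation}\label{e:rule}
\parbox{0.8\textwidth}{if $\si^n(K)=C$ with $n$ minimal, pull back the filling
of $C$ under $\si^n|_K$; if there is no such $n$, take the chains of $K$.}
\end{equation}
These are fillings by (F2) and Corollary~\ref{c:rigid}. Let $\sim_t$ be the
equivalence relation that they generate. If $t$ is hyperbolic, then
${\sim_s}={\sim_t}$ for all $s\in B_t$, since the same fillings are used.

\begin{prop}\label{p:exist}
The relation $\sim_t$ belongs to $\lami_D$, and $B_t\subset m_{\sim_t}$. If $t$
is not hyperbolic, then $\sim_t$ has a central class. If $t$ is hyperbolic, then
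$\sim_t$ has a periodic central gap and $m_{\sim_t}=B_t$.
\end{prop}

\begin{proof}
Each block of a fiber $K$ is mapped onto a block of $\si(K)$. This follows from
\eqref{e:rule} and (F3), together with \eqref{e:psi} when $K=C$ is periodic. By
(F1), classes are mapped onto classes.

Since $d\notin E$, it lies in a unique block $Y$. Suppose that $Y$ contains a
point $y\in E_n$. Then $\si^{n+1}(Y)$ is a block containing $d$, so $\si^{n+1}$
permutes the finite set $Y$. Thus $y$ is periodic, contrary to \eqref{e:E}. Hence
$Y$ misses $E$. Different blocks meet only in $E$, so $Y$ is a class. Any class
meeting $E$ is eventually mapped onto $Y$, and any other class is a block. So
all classes are finite, and $\sim_t$ is a lamination by Lemma~\ref{l:glue}.
Clearly $a\sim_t b$. The half-turn permutes the blocks of $C$, and it
interchanges the blocks of fibers $g_1(K)$ and $g_2(K)$. By Lemma~\ref{l:sym},
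$\sim_t$ is invariant.

If $t$ is not hyperbolic, the preimage of $B_t$ in $C$ is a single block. Its
class is central, and $B_t\subset m_{\sim_t}$.

Let $t$ be hyperbolic, and let $k$ be the period of $C$. The map $\psi_C$
matches the gaps of $\sim_t$ in $\ch(C)$ with the gaps of $\approx_t$, and
$\si^k$ with $\si_2$. Let $U$ correspond to the central gap of $\approx_t$. Then
$U$ is central by \eqref{e:psi}, and its period is $k$ times that of the
quadratic gap. Let $M_2$ be the refixed edge of the quadratic gap, regarded as a
set of one or two points, and let $G_2$ be its class. Put
$X=\psi_C^{-1}(M_2)$ and $G=\psi_C^{-1}(G_2)$. Then $\si(X)=B_t$, so we must
show that $X$ is the major set.

The block $G$ consists of periodic points, so it is a class. Its edges are the
edges of its chains and one further edge for each hole of $G_2$. The refixed
edge $M$ of $U$ is one of the further edges. The return maps of $G$ permute the
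further edges as those of $G_2$ permute its holes. If $|G_2|\ge3$, then by
Theorem~\ref{t:thurston}(3) Definition~\ref{d:minset} erases exactly the further
edges other than $M$, and the major set is $X$. If $|G_2|\le2$, then $G_2=M_2$
and at most one edge is erased, so the major set is $G=X$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{p:unique}
Let $\sim$ be a $\si$-invariant lamination with $a\sim b$.
\begin{enumerate}
\item If $\sim$ has a central class $Z$, then ${\sim}={\sim_t}$ for every
$t\in\si(Z)$.
\item If $\sim$ has a central gap, then either ${\sim}={\sim_s}$ for a
hyperbolic $s$, or $\sim$ is of Siegel capture type.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:fit}, choose $t$ that fits $\sim$; in case (1), take any
$t\in\si(Z)$. By induction every cut of $\La_t$ has equivalent endpoints. By
Lemma~\ref{l:fibers}(4), $\sim$ restricts to a filling on each fiber. An edge of
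a class crosses no cut, so its endpoints lie in one fiber. Hence these fillings
generate $\sim$.

The fillings obey \eqref{e:rule}. Indeed, a fiber $K\ne C$ is of the form
$g_i(\si(K))$, so for $x,y\in K$ we have $x\sim y$ if and only if
$\si(x)\sim\si(y)$. If the orbit of $K$ does not contain $C$, then equivalent
points of $K$ lie in one chain, since otherwise Corollary~\ref{c:rigid} would
produce an infinite class. It remains to identify the filling of $C$. As $t$
fits $\sim$, blocks of $C$ are mapped onto blocks of $V$.

Suppose that $C$ is periodic. Its blocks are unions of chains, so its filling is
the $\psi_C$-pullback of a lamination $\approx$ on $\uc$. The return map sends
blocks of $C$ onto blocks. Thus $\approx$ satisfies (D1) for $\si_2$, and hence
it is invariant. By \eqref{e:psi}, $\approx$ has a central class exactly when
$\sim$ has one. In case (1) the two preimages of $t$ in $C$ are equivalent, so
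$\psi_V(t)\in m_\approx$. Therefore ${\approx}={\approx_t}$ and
${\sim}={\sim_t}$. In case (2) choose $s\in V$ with $\psi_V(s)\in m_\approx$.
This point is periodic, so it has the same sides as $t$. Therefore
${\approx}={\approx_s}$, the point $s$ is hyperbolic, and ${\sim}={\sim_s}$.

Suppose that $C$ is not periodic. The blocks of $V$ are chains. So each block of
$C$ is either a chain or the full preimage of a chain of $V$. A block of the
latter kind is symmetric and lies in the central class, so there is at most one.
In case (1) it is the preimage of $B_t$, and ${\sim}={\sim_t}$.

In case (2) there is no such block. Then $C$ is infinite, and the central gap is
obtained from $\ch(C)$ by cutting off the convex hulls of the chains. By
Lemmas~\ref{l:wander} and~\ref{l:periodic}, this non-periodic gap is eventually
mapped into a cycle of Siegel gaps. All edges of the fibers carrying this cycle
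are eventually mapped onto $D$. So one of these fibers has $D$ as an edge, and
none has an edge ending at $d\notin E$. Hence $\{a,b\}$ is a chain, $D$ is an
edge of a Siegel gap of the cycle, and $\sim$ is of Siegel capture type.
\end{proof}

\section{Minors and the Parameter Lamination}\label{s:minors}

\begin{lem}\label{l:inblock}
The endpoints of every minor lie in one parameter block.
\end{lem}

\begin{proof}
Let $m=\ol{xy}=\si(Q)$ be a non-degenerate minor, and put $m_j=\si^j(m)$. The
quadrilateral $Q$ has two critical diagonals, and $D$ does not enter it. So its
vertices are the four preimages of $x,y$ in $T$. By admissibility, each $m_j$
lies in $T_0$ or in a closed hole of $Q$ in $T$.

Suppose that $m$ crosses a cut of $\La$, and take one of the least level $n$.
Then $m$ lies in some $\ol{P_n(t)}$ and crosses a cut of $\La_t$ of level $n$.
In particular $x,y$ lie on the inner side of every cut of $\La_t$ of lower
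level. We claim that if $m_j$ crosses a cut $\ell$ of $\La_t$ whose level is
between $1$ and $n$, then $m_{j+1}$ crosses $\si(\ell)$. If $\ell$ lies in
$T_0$, so does $m_j$, and the claim is clear. If $\ell$ lies in $T$, then by
\eqref{e:lift} it subtends an arc with no vertex of $Q$ in its interior. One
endpoint of $m_j$ is in this interior, so $\ell$ and $m_j$ lie in the same
closed hole of $Q$. On this hole $\si$ is injective and preserves order, which
proves the claim. It follows that $m_n$ crosses $D$, a contradiction.

By Lemma~\ref{l:fibers}(3), the points $x,y$ lie in some $V=V_t$. If $C_t$ is
not periodic, they lie in one chain by Corollary~\ref{c:rigid}, because the
chords $m_j$ do not cross. Let $C_t$ have period $k$, and assume that
$\mu=\psi_V(m)$ is non-degenerate. We have
$\si_2^j(\mu)=\psi_C(m_{jk+k-1})$. By \eqref{e:psi}, $\psi_C$ sends the vertices
of $Q$ to the four preimages of the endpoints of $\mu$. Since $\psi_C$ is
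monotone, $\mu$ satisfies the hypothesis of Theorem~\ref{t:thurston}(2). So
$x,y$ lie in one parameter block.
\end{proof}

\begin{lem}\label{l:connected}
Any two points of a minor set $m_\sim$ are joined by a finite concatenation of
minors.
\end{lem}

\begin{proof}
Let $e$ be a non-degenerate edge of a class of $\sim$, and suppose that the four
preimages of its endpoints in $T$ lie in the central set $N$. They span a
quadrilateral $Q\subset\ch(N)$; if one of them is the glued point, use whichever
of $a,b$ belongs to $N$. The images of $e$ are edges of classes or points. So
they cross neither one another nor $D$, and they do not enter the interior of
$\ch(N)$. Thus $(Q,D)$ satisfies condition (1) of Definition~\ref{d:admis}. By
(F2) and Lemma~\ref{l:fibers}(1), the same argument applies to an edge $e$ of
$V_t$, with fibers of $\La_t$ in place of classes and $N=C_t$.

A central class contains no periodic point, since $\si$ is not injective on it.
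So condition (2) is vacuous, and all edges of its image are minors. If there is
no central class, then ${\sim}={\sim_t}$ with $t$ hyperbolic. The major set $X$
from the proof of Proposition~\ref{p:exist} is connected by $M$ and edges of
$C_t$. Each of these periodic chords is an edge of the quadrilateral over its
image. So condition (2) holds, and their images are minors.
\end{proof}

\noindent\emph{Proof of Theorems C and D.}
By Proposition~\ref{p:exist}, every $t\in\uc$ lies in the minor set of
${\sim_t}\in\lami_D$. Conversely, let ${\sim}\in\lami_D$ and $t\in m_\sim$. We
claim that ${\sim}={\sim_t}$. If $\sim$ has a central class, this is
Proposition~\ref{p:unique}(1). Otherwise ${\sim}={\sim_s}$ with $s$ hyperbolic,
so $t\in B_s$ and ${\sim_t}={\sim_s}$. Thus the minor sets partition the circle,
and distinct laminations have distinct minor sets.

The endpoints of each minor lie in a parameter block, by Lemma~\ref{l:inblock}.
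Each parameter block lies in a minor set, by Proposition~\ref{p:exist}. Each
minor set is connected by minors, by Lemma~\ref{l:connected}. So the minors, the
parameter blocks and the minor sets generate the same equivalence relation
$\sim_D$. Its classes are the minor sets, which are finite. By
Lemma~\ref{l:glue} applied to $\La$, it is a lamination. \qed

\medskip

\noindent\emph{Proof of Theorem B.}
The second claim follows from the first and from Theorems C and D. If $Q$ lies
in a leaf or a finite gap of $\lam$, its vertices are $\sim_\lam$-equivalent.
They include a pair $x,x^*$, so their class is central, and the first claim
follows.

Otherwise $\si(Q)=\si(e)$, where $e$ is an edge or vertex, fixed by $\si^n$, of
a Fatou gap $U'$ of $\lam$ of degree two and period $n$. The chains of $U'$ are
finite, as $\lam$ is proper. Cutting off their convex hulls leaves the central
gap $U$ of $\sim_\lam$, which also has period $n$. Hence
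${\sim_\lam}\in\lami_D$. The chain containing $e$ lies in a periodic class, so
$\si^n$ maps it into itself injectively and in order. It is therefore fixed
pointwise, and its ends span the refixed edge $M$ of $U$. The image of each edge
of this chain is a minor, by the argument of Lemma~\ref{l:connected} with leaves
of $\lam$ and $N=U'$. So the endpoints of $\si(e)$ lie in the $\sim_D$-class of
the endpoints of $\si(M)$, which is $m_{\sim_\lam}$. \qed

\begin{exa}\label{e:hex}
Let $a=\frac{19}{54}$, $b=\frac{37}{54}$ and $t=\frac2{26}$. Consider the points
whose orbits stay in $[b,a]$; they include $t$, and they span one of the
invariant quadratic gaps studied in \cite{cubioid}. By \eqref{e:lift} and
induction, they lie on the inner side of every cut of $\La_t$. Hence $t\in C$,
so $C=V$ has period one and consists exactly of these points.

Measure angles in units of $\frac1{26}$. The cycles of period three in $C$ are
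$\{1,3,9\}$, $\{2,6,18\}$ and $\{8,24,20\}$. Comparing rotation numbers, we find
that the chains over $\frac17$, $\frac27$ and $\frac47$ are $\{1,2\}$, $\{3,6\}$
and $\{9,18\}$. So $\approx_t$ is the lamination of the Douady rabbit, with
minor set $\{\frac17,\frac27\}$. The refixed edge $M$ of $\sim_t$ joins $18$ to
$1$, and its class is the invariant hexagon $G=\{1,2,3,6,9,18\}$.

The $\sim_D$-class of $t$ is $B_t=\{1,2,3,6\}$. It is not $\si(G)$, not
$\si(M)$, and not a triangle. It is the image of $\{9,18,1,2\}$, which is the
major set of Definition~\ref{d:minset}.
\end{exa}

\end{document}
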